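\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\smud}{\mathcal{P}_{\mathrm{SMU}}(d)}
\newcommand{\smumle}{\hat p_{n,d}^{\mathrm{SMU}}}

\title{An elementary proof of the cube root rate for\\
multivariate scale mixtures of uniform densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum likelihood over scale mixtures of uniform densities extends the
Grenander estimator to $d$ dimensions. Kim, Kur and Guntuboyina showed that
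the squared Hellinger risk of this estimator is $O(n^{-2/3}(\log n)^{4d-2})$
when the true density $p_0$ is bounded, is supported on a cube and is not too
small there. We give a short, self-contained proof of their theorem in its
general form. The fitted density is approximated by a nonnegative combination
of indicators of dyadic rectangles, the coefficients are rounded at random,
and one union bound is applied. No entropy estimate, chaining argument or
concentration inequality for empirical processes is used. The proof also
lowers the exponent $4d-2$ to $5d/3$, and it needs only $1/p_0\in L_1$ in place
of $1/p_0\in L_q$ for some $q>1$.
\end{abstract}

\section{Introduction}

A nonincreasing density on $(0,\infty)$ can be estimated by maximum likelihood
without any tuning parameter. The result is the Grenander estimator
\cite{Gre}. If the true density is bounded and compactly supported, its risk
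under the squared Hellinger loss
\[
  h^2(p,q):=\int(\sqrt p-\sqrt q)^2
\]
is $O(n^{-2/3})$ (see \cite[Example 7.4.2]{vdG}).

Nonincreasing densities are mixtures of uniform densities on intervals
$(0,\theta]$. Pavlides and Wellner \cite{PW} took this description as the
starting point for a multivariate model. Their class $\smud$ of scale mixtures
of uniform (SMU) densities consists of the functions
\begin{equation}\label{smu}
  p(x)=\int\frac{\one\{x\le\theta\}}{\theta_1\cdots\theta_d}\,dG(\theta),
  \qquad x\in(0,\infty)^d,
\end{equation}
where $G$ is a probability measure on $(0,\infty)^d$ and inequalities between
vectors are read coordinatewise. Let $X_1,\dots,X_n$ be i.i.d.\ with density
$p_0\in\smud$, and let $\smumle$ maximize $\sum_i\log p(X_i)$ over $\smud$.
Pavlides and Wellner showed that this maximum likelihood estimator (MLE)
exists, is almost surely unique and is consistent. For bounded and compactly
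supported $p_0$, they conjectured (see also \cite[Section 5.3]{GW}) that
\begin{equation}\label{conj}
  h^2(p_0,\smumle)=O_p\big(n^{-2/3}(\log n)^{\gamma_d}\big)
  \qquad\text{for some }\gamma_d<\infty .
\end{equation}

Kim, Kur and Guntuboyina \cite{KKG} (KKG from now on) established
\eqref{conj}, in expectation and with $\gamma_d=4d-2$, under three conditions:
\begin{enumerate}
\item \textbf{Compact Support (CS)}: $p_0=0$ outside $[0,M]^d$;
\item \textbf{Upper Bound (UB)}: $p_0\le B<\infty$;
\item \textbf{Lower Bound (LB)}: $p_0\ge b>0$ on $(0,M]^d$.
\end{enumerate}
This is a special case of their main theorem \cite[Theorem 4.1]{KKG}. That
theorem asks only that most of the probability be carried by finitely many
rectangles, on each of which $p_0$ is bounded and $1/p_0\in L_q$ for some
$q>1$.

The proof in KKG is the only one we know of. It first reduces the risk to a
localized empirical process by means of Bousquet's inequality. The process is
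then controlled by a bracketing maximal inequality together with a theorem of
Gao \cite{Gao} on the bracketing entropy of multivariate distribution
functions. The exponent $2/3$ comes from Gao's theorem. Entropy bounds for
distribution functions (see also \cite{BGL}) play the same role in work on
interval censoring \cite{GW} and on entirely monotone regression \cite{FGS}.

We prove the theorem of KKG without these tools. Our main result,
Theorem~\ref{main}, implies theirs (Corollary~\ref{kkg}) and gives
$\gamma_d=5d/3$ (Corollary~\ref{cube}). It rests on three short lemmas, which
use little beyond Jensen's inequality, Taylor's formula and binary expansions.

The underlying devices are not new. The convexity argument of
Lemma~\ref{basic} goes back to van de Geer (see \cite{vdG}) and is also the
first step in KKG. From KKG we further take the ideas of working one rectangle
at a time, of discarding a hyperbolic neighborhood of its lower faces, and of
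bounding the size of the estimator by its own loss. Lemma~\ref{round} adapts a
method developed for $\ell_1$-penalized likelihood by Barron, Huang, Li and Luo
\cite{BHLL} and by Chatterjee and Barron \cite{CB}. That method combines the
weighted union bound of Barron and Cover \cite{BC} with unbiased random
approximation in the manner of Maurey \cite{Pis}; rounding to a lattice is used
in \cite{CB}. Cutting a box into dyadic rectangles is standard in range
searching and discrepancy theory \cite{Ben,Beck}. Our contribution is the
observation that, after this cutting, rounding at a single scale already
yields the cube root rate for the unpenalized SMU estimator.

Section~\ref{sec:general} states two inequalities that do not depend on the SMU
model, and Section~\ref{sec:dyadic} states the one property of the model that
we need. The risk bounds appear in Section~\ref{sec:main} and are discussed in
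Section~\ref{sec:disc}. Section~\ref{sec:proofs} gives their complete proofs.
Section~\ref{sec:extra}, which is independent of the rest, shows that for
$d\ge3$ these bounds cannot hold uniformly under CS and UB alone.

\section{Hellinger accuracy of MLEs via random rounding}\label{sec:general}

In this section $p_0$ is an arbitrary density on $\R^d$. We write $P_0$ for its
distribution, $P_n$ for the empirical distribution of an i.i.d.\ sample from
it, and $|S|$ for the volume of a set $S$. For a measurable function
$u:\R^d\to[0,\infty)$, which need not be a density, put
\[
  \phi_u:=\frac{p_0-u}{p_0+u},\qquad \psi_u:=\phi_u-\frac{\phi_u^2}{4},
\]
with $0/0:=0$. For a Borel set $S$, put
\[
  \Delta_u(S):=\int_S\frac{(p_0-u)^2}{p_0+u},\qquad
  Z_u(S):=\int_S\psi_u\,dP_0-\int_S\phi_u\,dP_n .
\]
Both quantities are additive in $S$. Since $|\phi_u|\le1$,
\begin{equation}\label{trivial}
  Z_u(S)\le P_0(S)+P_n(S).
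\end{equation}
Almost surely, only points with $p_0>0$ contribute to $Z_u$. At such a point,
differentiation with respect to the value $u\ge0$ gives
\begin{equation}\label{calc}
  \phi_u''=\frac{4p_0}{(p_0+u)^3}\le\frac4{p_0^2},\qquad
  \psi_u'=-\frac{p_0(p_0+3u)}{(p_0+u)^3}\ge-\frac1{p_0},\qquad
  \psi_u''=\frac{6p_0u}{(p_0+u)^4}\ge0 .
\end{equation}
As $\phi_u$ decreases in $u$, the bound on $\psi_u'$ shows that
\begin{equation}\label{mono}
  Z_u(S)\le Z_v(S)+\int_S(v-u)\qquad\text{whenever $u\le v$ on $S$.}
\end{equation}

The first lemma bounds the loss of an MLE by $Z$.

\begin{lemma}\label{basic}
Let $\hat p$ maximize the likelihood over a convex class of densities that
contains $p_0$. Then, almost surely,
\[
  h^2(p_0,\hat p)\le\Delta_{\hat p}(\R^d)\le4Z_{\hat p}(\R^d).
\]
\end{lemma}

The second lemma bounds $Z$ for nonnegative combinations of indicators of sets
with small overlap.

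\begin{lemma}\label{round}
Let $D_1,\dots,D_m$ be Borel sets such that no point lies in more than $K$ of
them, and write $u_w:=\sum_iw_i\one_{D_i}$. Fix $\delta>0$ and a Borel set $S$
with $\int_S1/p_0<\infty$. There is a random variable $\xi$ with
\[
  \E\xi\le\frac4n+\frac{K\delta^2}{2}\int_S\frac1{p_0}
\]
such that, almost surely,
\[
  Z_{u_w}(S)\le\xi+\frac{4\log(m+1)}{n\delta}\,\|w\|_1
  \qquad\text{simultaneously for all }w\in[0,\infty)^m .
\]
\end{lemma}

\section{Dyadic approximation of SMU densities}\label{sec:dyadic}

By a rectangle we mean a set $R=(\alpha,\beta]:=\prod_j(\alpha_j,\beta_j]$ with
$0\le\alpha_j<\beta_j<\infty$. On such a set, every $p\in\smud$ has the form
\begin{equation}\label{rep}
  p(x)=\mu\{\theta\in R:x\le\theta\},\qquad x\in R,
\end{equation}
for a $\sigma$-finite measure $\mu$ on $R$. To obtain $\mu$ from \eqref{smu},
restrict the measure $dG(\theta)/(\theta_1\cdots\theta_d)$ to
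$\{\theta>\alpha\}$ and take its image under
$\theta\mapsto(\min(\theta_j,\beta_j))_{j\le d}$. The form \eqref{rep} is
preserved when the coordinates are shifted and rescaled, so we take
$R=(0,1]^d$ for the rest of this section.

For an integer $L\ge1$, let $\D_L$ be the collection of all products of $d$
intervals of the form $((i-1)2^{-l},i2^{-l}]$ with $0\le l<L$ and
$1\le i\le2^l$. The $d$ sides may have different lengths. Then
\begin{equation}\label{count}
  \#\D_L=(2^L-1)^d,\qquad
  \text{and each point of $R$ lies in exactly $L^d$ members of $\D_L$.}
\end{equation}
An SMU density may be very large near the lower faces of $R$. For $\eta>0$ we
therefore split $R$ into
\begin{equation}\label{AS}
  A:=\{x\in R:x_1\cdots x_d\le\eta\}\qquad\text{and}\qquad S:=R\setminus A .
\end{equation}
If $x$ is uniform on $R$, then $-\log(x_1\cdots x_d)$ has the
$\mathrm{Gamma}(d,1)$ distribution. Hence
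\begin{equation}\label{vol}
  |A|=\eta\sum_{k=0}^{d-1}\frac{\log^k(1/\eta)}{k!}
  \le\eta\big(1+\log(1/\eta)\big)^{d-1}\qquad\text{for }\eta\le1 .
\end{equation}
The next lemma shows that the mass of $p$ on $A$ controls how well $p$ can be
approximated on $S$.

\begin{lemma}\label{dyadic}
Let $p$ be an integrable function of the form \eqref{rep} on $R=(0,1]^d$, and
let $V:=\eta^{-1}\int_Ap$. There is a function
$\bar p=\sum_{D\in\D_L}w_D\one_D$, with all $w_D\ge0$, such that
\[
  \bar p\ge p\ \text{ on }S,\qquad
  \int_S(\bar p-p)\le d\,2^{1-L}V,\qquad
  \|w\|_1\le L^dV .
\]
\end{lemma}

\section{Hellinger risk of \texorpdfstring{$\smumle$}{the SMU estimator}}
\label{sec:main}

For a rectangle $R$ on which $p_0$ is bounded and $1/p_0$ is integrable, define
\[
  T(R):=\Big(\sup_Rp_0\Big)^2\int_R\frac1{p_0}.
\]
Below, $C_d$ and $c_d$ are positive constants that depend only on $d$ and may
change from line to line.

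\begin{theorem}\label{main}
Let $d\ge1$, $n\ge2$ and $p_0\in\smud$. Let $R_1,\dots,R_J$ be disjoint
rectangles on each of which $p_0$ is bounded and $1/p_0$ is integrable. Then
\[
  \E h^2(p_0,\smumle)\le
  C_d\frac{(\log n)^{5d/3}}{n^{2/3}}\sum_{j=1}^JT(R_j)^{1/3}
  +16\Big(1-P_0\big(\textstyle\bigcup_jR_j\big)\Big).
\]
\end{theorem}

The theorem also covers closed rectangles with disjoint interiors. Deleting
their lower faces makes them disjoint, changes no probability and does not
increase $T$.

KKG state their result, for $q\in(1,\infty]$, in terms of
\[
  W(R,p_0,q):=\max\Big(1,\ |R|^{(1-1/q)/4}\,\|p_0^{-1}\|_{L_q(R)}^{1/4}\,
  \big(\sup_Rp_0\big)^{1/2}\Big).
\]
H\"older's inequality gives $T(R)\le W(R,p_0,q)^4$ for every $q\in[1,\infty]$.
Since $5d/3\le4d-2$, Theorem~\ref{main} yields the following.

\begin{corollary}\label{kkg}
Let $n\ge2$, $q\in[1,\infty]$ and $p_0\in\smud$. Suppose that $R_1,\dots,R_J$
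are rectangles with disjoint interiors such that
\[
  W:=\max_jW(R_j,p_0,q)<\infty\qquad\text{and}\qquad
  P_0\big({\textstyle\bigcup_jR_j}\big)\ge
  1-J^2\frac{(\log n)^{4d-2}}{n^{2/3}} .
\]
Then
\[
  \E h^2(p_0,\smumle)
  \le C_dJW^{4/3}\frac{(\log n)^{5d/3}}{n^{2/3}}
     +16J^2\frac{(\log n)^{4d-2}}{n^{2/3}}
  \le C_dJ^2W^2\frac{(\log n)^{4d-2}}{n^{2/3}} .
\]
\end{corollary}

This contains \cite[Theorem 4.1]{KKG}. The bound there is the last expression,
with a constant that also depends on $q$, multiplied by
$\max((\log W)^{2d-2},1)$ and increased by $C_dJW^4/n$.

Taking the single rectangle $(0,M]^d$ in Theorem~\ref{main} sharpens
\cite[Corollaries 4.2 and 4.4]{KKG}. For the second statement below, note that
LB forces $bM^d\le1$, so that $I\le b^{-2}$.

\begin{corollary}\label{cube}
Let $n\ge2$. Suppose that $p_0\in\smud$ satisfies CS and UB, and that
$I:=\int_{(0,M]^d}1/p_0$ is finite. Then
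\[
  \E h^2(p_0,\smumle)\le C_d\,(B^2I)^{1/3}\,n^{-2/3}(\log n)^{5d/3}.
\]
In particular, under CS, UB and LB the risk is at most
$C_d\,(B/b)^{2/3}\,n^{-2/3}(\log n)^{5d/3}$.
\end{corollary}

\section{Summary and Discussion}\label{sec:disc}

\subsection{Where the cube root comes from}

Here is the argument in outline, with logarithms ignored. By
Lemma~\ref{dyadic}, the estimator is essentially a combination of dyadic
indicators whose coefficients have $\ell_1$ norm $V$. A union bound over such
combinations with coefficients in $\delta\mathbb Z$ costs $V/(n\delta)$.
Rounding to this lattice costs only $\delta^2$, because the rounding is
unbiased and each point lies in few rectangles. When $V$ is of order one, the
two costs balance at $\delta=n^{-1/3}$ and equal $n^{-2/3}$. No preliminary
bound on $V$ is needed: the cost is linear in $V$, and any excess in $V$ is
absorbed by the loss.

The logarithmic factor is not claimed to be optimal. It is superfluous when
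$d=1$, and for general $d$ the minimax lower bound in
\cite[Theorem 4.6]{KKG} has exponent $(d-1)/3$.

\subsection{The condition on \texorpdfstring{$1/p_0$}{1/p0}}

The integral of $1/p_0$ arises from the Taylor remainder in the proof of
Lemma~\ref{round}. KKG \cite[Section 5.3]{KKG} ask whether the minimax rate
under CS and UB alone is still $n^{-2/3}$ up to logarithms. The next result
shows that it is not when $d\ge3$, because then $d/(2d-1)<2/3$.

\begin{proposition}\label{lower}
Let $d\ge2$, and let $\mathcal Q$ be the set of densities in $\smud$ that
vanish outside $[0,1]^d$ and are bounded by $(2d)^d$. Every estimator
$\tilde p_n$ satisfies
\[
  \sup_{p_0\in\mathcal Q}\E h^2(p_0,\tilde p_n)\ge c_d\,n^{-d/(2d-1)} .
\]
\end{proposition}

Thus, for $d\ge3$, the constant in Corollary~\ref{cube} cannot depend on $d$,
$B$ and $M$ alone. The densities in the proof vary with $n$, so the proposition
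does not decide \eqref{conj} for a fixed $p_0$.

\section{Proofs of main results}\label{sec:proofs}

We prove the three lemmas and then Theorem~\ref{main}. The two corollaries were
derived in Section~\ref{sec:main}.

\subsection{Proof of Lemma \ref{basic}}

The first inequality holds because
$(\sqrt{p_0}+\sqrt{\hat p})^2\ge p_0+\hat p$. For the second, the function
\[
  t\mapsto\int\log\big((1-t)p_0+t\hat p\big)\,dP_n
\]
is concave on $[0,1]$ and is maximized at $t=1$. Its derivative at $t=1/2$ is
therefore nonnegative, which says that $\int\phi_{\hat p}\,dP_n\le0$. Writing
$p_0=\frac12(p_0+\hat p)+\frac12(p_0-\hat p)$, we also find
\[
  \int\phi_{\hat p}\,dP_0
  =\frac12\int(p_0-\hat p)+\frac12\Delta_{\hat p}(\R^d)
  =\frac12\Delta_{\hat p}(\R^d).
\]
Finally, $\int\phi_{\hat p}^2\,dP_0\le\Delta_{\hat p}(\R^d)$ because
$p_0\le p_0+\hat p$. These three facts give
$Z_{\hat p}(\R^d)\ge(\frac12-\frac14)\Delta_{\hat p}(\R^d)$. \qed

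\subsection{Proof of Lemma \ref{round}}

\emph{Lattice points.} Fix a function $u\ge0$. Since $e^y\le1+y+y^2$ for
$|y|\le1$,
\[
  \int\exp\Big(-\frac14\phi_u\one_S\Big)\,dP_0
  \le1-\frac14\int_S\psi_u\,dP_0
  \le\exp\Big(-\frac14\int_S\psi_u\,dP_0\Big).
\]
By independence of the observations, $\E\exp(\frac n4Z_u(S))\le1$. Consequently
\[
  Y:=\sum_{z\in\{0,1,2,\dots\}^m}(m+1)^{-\|z\|_1}
     \exp\Big(\frac n4Z_{u_{\delta z}}(S)\Big)
\]
satisfies $\E Y\le(1+1/m)^m\le e$, and so $\E\log Y\le1$. Each term of the sum
is at most $Y$, which means that
\begin{equation}\label{lattice}
  Z_{u_{\delta z}}(S)\le\frac4n\log Y+\frac{4\log(m+1)}{n}\|z\|_1
  \qquad\text{for all }z\in\{0,1,2,\dots\}^m .
\end{equation}

\emph{Rounding.} Now hold the sample fixed and take any $w\in[0,\infty)^m$. Let
$z_1,\dots,z_m$ be independent, where $z_i$ takes values in
$\{\lfloor w_i/\delta\rfloor,\lfloor w_i/\delta\rfloor+1\}$ and has mean
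$w_i/\delta$. Write $\E_z$ for expectation over $z$, and put $U:=u_{\delta z}$.
At each point, $U$ is a sum of at most $K$ independent terms, each of variance
at most $\delta^2/4$. Thus
\[
  \E_zU=u_w,\qquad \E_z(U-u_w)^2\le\frac{K\delta^2}{4},\qquad
  \E_z\|z\|_1=\frac{\|w\|_1}{\delta}.
\]
By \eqref{calc}, Jensen's inequality applies to $\psi$, and Taylor's formula
with $\phi''\le4/p_0^2$ applies to $\phi$. Wherever $p_0>0$, they give
\[
  \psi_{u_w}\le\E_z\psi_U\qquad\text{and}\qquad
  \E_z\phi_U\le\phi_{u_w}+\frac{K\delta^2}{2p_0^2}.
\]
Therefore
\[
  Z_{u_w}(S)\le\E_zZ_U(S)+\frac{K\delta^2}{2}\int_S\frac{dP_n}{p_0^2}.
\]
Averaging \eqref{lattice} over $z$ now gives the claimed inequality with
\[
  \xi:=\frac4n\log Y+\frac{K\delta^2}{2}\int_S\frac{dP_n}{p_0^2},
\]
which does not depend on $w$. The bound on $\E\xi$ follows from $\E\log Y\le1$
and $\E\int_Sp_0^{-2}\,dP_n=\int_S1/p_0$. \qed

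\subsection{Proof of Lemma \ref{dyadic}}

For $\theta\in S$, choose $t<1$ such that $(0,t\theta]$ has volume $\eta$. This
box lies in $A\cap(0,\theta]$, so Fubini's theorem gives
\[
  \int_Ap=\int_R|A\cap(0,\theta]|\,d\mu(\theta)\ge\eta\,\mu(S).
\]
Hence $\mu(S)\le V$.

Let $\bar\theta$ be $\theta$ with each coordinate rounded up to a multiple of
$2^{1-L}$, and set
\[
  \bar p:=\int_S\one_{(0,\bar\theta]}\,d\mu(\theta).
\]
If $x\in S$ and $x\le\theta\in R$, then $\theta\in S$. So
$p=\int_S\one_{(0,\theta]}\,d\mu(\theta)\le\bar p$ on $S$. Moreover,
$(0,\bar\theta]\setminus(0,\theta]$ has volume at most $d\,2^{1-L}$, so that
$\int_S(\bar p-p)\le d\,2^{1-L}\mu(S)$.

The binary expansion of $\bar\theta_j$ partitions $(0,\bar\theta_j]$ into at
most $L$ dyadic intervals of length at least $2^{1-L}$. Taking products
partitions $(0,\bar\theta]$ into a family $\D(\theta)\subseteq\D_L$ of at most
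$L^d$ rectangles. Thus $\bar p=\sum_Dw_D\one_D$ with
$w_D:=\mu\{\theta\in S:D\in\D(\theta)\}$, and $\|w\|_1\le L^d\mu(S)$. \qed

\subsection{Proof of Theorem \ref{main}}

Write $\hat p:=\smumle$. We shall show that each $R\in\{R_1,\dots,R_J\}$
satisfies
\begin{equation}\label{one}
  \E\Big[Z_{\hat p}(R)-\frac18\Delta_{\hat p}(R)\Big]
  \le C_d\,T(R)^{1/3}\,n^{-2/3}(\log n)^{5d/3}.
\end{equation}
This suffices. Indeed, let $F$ be the complement of $\bigcup_jR_j$. The class
$\smud$ is convex, so Lemma~\ref{basic}, additivity and \eqref{trivial} give
\[
  \frac18h^2(p_0,\hat p)
  \le Z_{\hat p}(\R^d)-\frac18\Delta_{\hat p}(\R^d)
  \le\sum_{j=1}^J\Big[Z_{\hat p}(R_j)-\frac18\Delta_{\hat p}(R_j)\Big]
     +P_0(F)+P_n(F),
\]
and the theorem follows on taking expectations.

\medskip
\emph{Step 1: normalization.} Shift and rescale the coordinates so that $R$
becomes $(0,1]^d$. This multiplies $p_0$ and $\hat p$ by the original volume of
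$R$. It leaves $Z_{\hat p}(R)$, $\Delta_{\hat p}(R)$ and $T(R)$ unchanged, and
$\hat p$ keeps the form \eqref{rep}. In the new coordinates put
\[
  B:=\sup_Rp_0,\qquad I:=\int_R\frac1{p_0},\qquad T:=T(R)=B^2I .
\]
Since $I\ge1/B$, we have $P_0(R)\le B\le T$. By \eqref{trivial}, the left side
of \eqref{one} is at most $2\min(1,T)$. This is at most $2T^{1/3}n^{-2/3}$ if
$T\le1/n$ or $T\ge n^2$, so we may assume that $1/n\le T\le n^2$.

\medskip
\emph{Step 2: parameters.} Set
\[
  L:=\lceil\log_2(32dn^2)\rceil,\qquad
  \eta:=\Big(\frac{I\,L^{2d+3}}{B\,n^2}\Big)^{1/3},\qquad
  \delta:=\frac{64dL^{d+1}}{n\eta},
\]
and define $A$ and $S$ by \eqref{AS}. From $I/B\ge B^{-2}\ge T^{-2}\ge n^{-4}$
we get $\eta\ge n^{-2}$. It follows that
\begin{equation}\label{par}
  d\,2^{1-L}\le\frac{\eta}{16},\qquad
  \frac{4dL^{d+1}}{n\delta}=\frac{\eta}{16},\qquad
  P_0(A)\le B\eta L^{d-1}.
\end{equation}
The last bound comes from \eqref{vol} if $\eta\le1$, and from $|A|=1$
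otherwise.

\medskip
\emph{Step 3: the estimate.} Apply Lemma~\ref{dyadic} to $\hat p$ to obtain
$\bar p$ and $V$. Apply Lemma~\ref{round} to the nonrandom sets $\D_L$ and $S$;
by \eqref{count}, we have $K=L^d$ and $\log(m+1)\le dL$. Together with
\eqref{mono} and \eqref{par}, the two lemmas give
\[
  Z_{\hat p}(S)\le Z_{\bar p}(S)+d\,2^{1-L}V
  \le\xi+\Big(\frac{4dL^{d+1}}{n\delta}+d\,2^{1-L}\Big)V
  \le\xi+\frac18\int_A\hat p .
\]
The identity $(p_0-\hat p)^2=(p_0+\hat p)(\hat p-3p_0)+4p_0^2$ shows that
\[
  \int_A\hat p\le3P_0(A)+\Delta_{\hat p}(R).
\]
Also $\E Z_{\hat p}(A)\le2P_0(A)$ by \eqref{trivial}. Adding the contributions
of $S$ and $A$, we obtain
\begin{align*}
  \E\Big[Z_{\hat p}(R)-\frac18\Delta_{\hat p}(R)\Big]
  \le\E\xi+3P_0(A)
  &\le\frac4n+\frac{2^{11}d^2L^{3d+2}I}{n^2\eta^2}+3B\eta L^{d-1}\\
  &=\frac4n+(2^{11}d^2+3)\,T^{1/3}n^{-2/3}L^{5d/3}.
\end{align*}
Since $1/n\le T^{1/3}n^{-2/3}$ and $L\le C_d\log n$, this proves \eqref{one}.
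\qed

\section{An additional proof: Proposition \ref{lower}}\label{sec:extra}

We use Assouad's method (see \cite[Chapter 2]{Tsy}). Let
$N:=\lceil n^{1/(2d-1)}\rceil$ and $s:=1/(2dN)$. Let $\mathcal Z$ consist of
the $N^{d-1}$ integer vectors $z$ with $N<z_j\le2N$ for $j<d$ and
$z_1+\dots+z_d=2dN$. The cubes $Q_z:=\prod_j(s(z_j-1),sz_j]$ are disjoint and
lie in $[1/(2d),1]^d$.

Bisect $Q_z$ perpendicularly to the first axis. Let $f_z$ be the difference of
the indicators of the two halves, and let $\mathcal V_z$ be the set of their
$3\cdot2^{d-1}$ vertices. By inclusion--exclusion, $f_z$ is a linear
combination of the functions $\one_{(0,v]}$, $v\in\mathcal V_z$, with
coefficients in $[-2,2]$. For $\omega\in\{0,1\}^{\mathcal Z}$ define
\[
  p_\omega:=\epsilon\sum_{z\in\mathcal Z}\Big(\omega_zf_z
  +2\sum_{v\in\mathcal V_z}\frac{\one_{(0,v]}}{v_1\cdots v_d}\Big),
  \qquad\epsilon:=\frac1{3\cdot2^dN^{d-1}} .
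\]
This function integrates to one and is a nonnegative combination of indicators
$\one_{(0,v]}$ with $v\in[1/(2d),1]^d$. Hence $p_\omega\in\mathcal Q$.

The summand indexed by $z'$ vanishes on $Q_z$ unless $z\le z'$. Since all
vectors in $\mathcal Z$ have the same coordinate sum, this forces $z=z'$. On
$Q_z$, therefore, $p_\omega$ is one of two functions, according to the value of
$\omega_z$. Both are at most $C_d\epsilon$, and they differ by $\pm\epsilon$ at
each point of $Q_z$. Their squared Hellinger distance $\rho_z$ on $Q_z$ thus
satisfies
\[
  c_d\,\epsilon s^d\le\rho_z\le\epsilon s^d\le\frac1{4n}.
\]
Flipping $\omega_z$ changes $p_\omega$ only on $Q_z$. It therefore changes the
probability of any event determined by the sample by at most
$\sqrt{n\rho_z}\le1/2$. If $\omega$ is drawn uniformly, every guess of
$\omega_z$ is then wrong with probability at least $1/4$.

Guess $\omega_z$ by choosing whichever of the two functions is closer to
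$\tilde p_n$ in Hellinger distance on $Q_z$. A wrong guess implies that
$\int_{Q_z}(\sqrt{\tilde p_n}-\sqrt{p_\omega})^2\ge\rho_z/4$. The risk averaged
over $\omega$ is consequently at least $\sum_z\rho_z/16\ge c_dN^{-d}$, and
$N\le2n^{1/(2d-1)}$ completes the proof. \qed

\end{document}
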